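# Double covers of hyperbolic surfaces: a counterexample with optimal spectral gap and a uniform lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite-area hyperbolic surface with no eigenvalue in $(0,1/4)$, all of whose connected double covers have one. We also prove that every orientable finite-area hyperbolic surface has a double cover whose new spectrum is bounded below by a universal multiple of $\min\{\lambda_1,1/4\}$. In genus at most one, and for closed surfaces of genus two, the bound is a universal constant. This answers both questions of Hatcher and Petri.

## 1. Introduction

Hyperbolic surfaces are connected, complete, of finite area and, unless stated otherwise, orientable. Let $\lambda_1(X)$ be the bottom of the nonzero spectrum of $X$. The *new spectrum* of a double cover is the spectrum of the Laplacian on functions that are odd under the deck involution. Put
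$$\Lambda(X)=\max_{X'\to X\text{ of degree }2}\ \inf(\text{new spectrum of }X').$$

**Previous results.** Marcus, Spielman and Srivastava [MSS], following Bilu and Linial [BL], proved that every finite graph has a double cover with no new adjacency eigenvalue above the spectral radius of its universal cover. The analogue for surfaces would be $\Lambda(X)\ge1/4$. For random covers of large degree of a cusped surface, the bound $1/4-o(1)$ is a theorem of Hide and Magee [HM].

Hatcher and Petri [HP, Theorem 1.1] disproved the analogue in degree two. They showed that
$$\inf_{X\in\mathcal M_{g,n}}\Lambda(X)=0\qquad\text{if }g\ge3,\text{ or if }g=2\text{ and }n\ge1. \tag{1}$$
They also proved that $\Lambda\ge1/4$ on $\mathcal M_{0,4}$ and on a nonempty open subset of each $\mathcal M_g$. To my knowledge these are the best previous results.

The surfaces in (1) are pinched, so they have small eigenvalues themselves. Hatcher and Petri therefore ask whether $\Lambda(X)\ge\min\{\lambda_1(X),1/4\}$ always holds (Question 1.6). That would produce arbitrarily large surfaces with spectral gap at least $1/4$. They also ask whether (1) extends to the remaining signatures (Question 1.5).

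**New results.** Our main theorem shows that the analogue of [MSS] fails even when the base has optimal spectral gap.

**Theorem 1.** *There is an explicit surface $X_0\in\mathcal M_{3,1}$ with spectrum $\{0\}\cup[1/4,\infty)$ such that every connected double cover of $X_0$ has a new eigenvalue in $(0,1/4)$.*

So Question 1.6 has a negative answer. By continuity, $\Lambda<\min\{\lambda_1,1/4\}$ on a nonempty open subset of $\mathcal M_{3,1}$.

The next theorem shows that the failure is by at most a constant factor. Let $s(X)$ be the length of the shortest simple closed geodesic that vanishes in $H_1(X;\mathbb F_2)$, with $s(X)=\infty$ if there is none.

**Theorem 2.** *There is a universal constant $c>0$ such that, for all $(g,n)$ and all $X\in\mathcal M_{g,n}$:*

*(a) $\Lambda(X)\ge c\min\{s(X),1\}$ and $\Lambda(X)\ge c\min\{\lambda_1(X),1/4\}$;*

*(b) $\Lambda(X)\ge c$ if $g\le1$ or $(g,n)=(2,0)$.*

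Thus the list of signatures in (1) is complete, and all three parts of Question 1.5 have a negative answer, uniformly in the number of cusps. Orientability is essential in (a).

**Proposition 3.** *For every $\varepsilon>0$ there is a closed non-orientable hyperbolic surface with $\lambda_1>1/4$ and $\Lambda<\varepsilon$.*

We do not decide whether a closed orientable surface can violate the inequality of Question 1.6, or whether $c=1/4$ works in Theorem 2(b).

As in [HP], the surface $X_0$ has a homologically trivial subsurface. Instead of pinching its boundary, we use the cusp, where the function $\sqrt y$ lowers the quadratic form at $1/4$. The boundary can then be long enough that $X_0$ has no small eigenvalue. The only numerical inputs are values of elementary functions and of complete elliptic integrals.

## 2. The surface $X_0$

### 2.1. Construction

Give the strip $\mathbb R\times(-\frac\pi2,\frac\pi2)$ the metric $\sec^2\theta\,(dt^2+d\theta^2)$. It is isometric to the upper half-plane through
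$$x+iy=\frac{\sinh t+i\cos\theta}{\cosh t-\sin\theta}.$$
On a region $R$, the form $\int(|\nabla u|^2-\frac14|u|^2)\,d\mathrm{area}$ becomes
$$Q_R(u)=\int_R\big(|u_t|^2+|u_\theta|^2-W|u|^2\big)\,dt\,d\theta,\qquad W=\tfrac14\sec^2\theta .$$
For $0<\vartheta<\pi/2$, the graph $\sin\theta=\sin\vartheta\cosh t$ is a geodesic. Its slope angle $\phi=\arctan\theta'(t)$ satisfies
$$\sin\phi=\tan\vartheta\sinh t,\qquad\cos\theta=\cos\vartheta\cos\phi,\qquad\phi'=\tan\theta. \tag{2}$$

Set $t_0=0.9$ and define
$$\sinh t_1=\tfrac12\sinh t_0,\qquad L=t_0+t_1,\qquad\omega=\pi/L,$$
$$\tan a=\frac1{\sinh t_0},\qquad H=\sec a,\qquad\tan b=\frac1{2\sinh(L/6)},\qquad\cos b_1=\tfrac{\sqrt3}2\cos b .$$
With errors below $10^{-5}$, the values are:

| $t_1$ | $L$ | $\omega$ | $a$ | $\tan a$ | $H$ | $b$ | $\tan b$ | $b_1$ | $\tan b_1$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.49304 | 1.39304 | 2.25521 | 0.77231 | 0.97417 | 1.39607 | 1.13264 | 2.13434 | 1.19455 | 2.53124 |

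Define an even function $h$ of period $2L$ and an even function $k$ of period $L/3$ by
$$\sin h(t)=\sin a\,\cosh(t-t_0)\quad(0\le t\le L),\qquad \sin k(t)=\sin b\,\cosh t\quad(0\le t\le L/6).$$
Then $h(0)=\pi/2$, $h\ge a$ and $b\le k\le b_1$. Let
$$\Omega=\{(t,\theta):t\in\mathbb R/2L\mathbb Z,\ -k(t)\le\theta\le h(t),\ \theta<\pi/2\}.$$
The bottom of this annulus consists of six equal geodesic segments. Its top consists of two geodesic rays from $(L,h(L))$ to the ideal point $(0,\pi/2)$. By (2), all seven finite vertices have angle $2\pi/3$.

Take three copies $\Omega_j$, $j\in\mathbb Z/3$, and make two kinds of identification.

- In each copy, glue opposite bottom sides, as one glues a hexagon into a torus.
- For $0<t\le L$, glue $(t,h(t))\in\Omega_j$ to $(-t,h(t))\in\Omega_{j+1}$.

Every vertex now has total angle $2\pi$. Call the resulting surface $X_0$.

We will use the regions
$$A=\Omega\cap\{0\le t\le t_0,\ \theta\ge a\},\qquad B=\Omega\cap\{t_0\le t\le L,\ \theta\ge a\}.$$
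In the half-plane, $A$ is the part of the strip $0\le x\le H$ above the arc
$$x=H\sin\alpha,\quad y=\tan a+H\cos\alpha\quad(0\le\alpha\le\pi/2),\qquad\text{along which }d\alpha=y\,dt. \tag{3}$$
The three copies of $A$ and their mirror images fit together into a cusp, so $X_0$ is complete.

The geodesics $\gamma_j=\{\theta=0\}\subset\Omega_j$ cut $X_0$ into three one-holed tori $T_j$ and a *core* $K$. The core is a sphere with three holes and one cusp. Hence $X_0\in\mathcal M_{3,1}$.

By (2), $B$ has hyperbolic area $\pi/6-t_1\tan a=0.04329\ldots$. Also, if $u=\sqrt y\,v$ vanishes for large $y$, then expanding the integrand gives
$$Q_A(u)=\int_Ay\,(|v_x|^2+|v_y|^2)\,dx\,dy-\frac12\int_{\rm arc}|v|^2\,dx. \tag{4}$$

### 2.2. Two one-dimensional inequalities

Let $f_1,f_2$ solve $f''+Wf=0$ with $(f,f')(0)=(1,0)$ and $(0,1)$ respectively. They are the normalized even and odd parts of the solution
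$$F(\theta)=\sqrt{\cos\theta}\;\mathbf K(m),\qquad F'(\theta)=\frac{\mathbf E(m)-\frac12\mathbf K(m)}{\sqrt{\cos\theta}},\qquad m=\frac{1+\sin\theta}2 .$$
Here $\mathbf K,\mathbf E$ are the complete elliptic integrals with parameter $m$. Since $\mathbf K$ is increasing, $f_2>0$ on $(0,\pi/2)$. With errors below $10^{-4}$:

| | $f_1$ | $f_1'$ | $f_2$ | $f_2'$ |
|---|---|---|---|---|
| at $a$ | 0.9178 | −0.2359 | 0.7491 | 0.8970 |
| at $b$ | 0.7950 | −0.4833 | 1.0348 | 0.6288 |

Write $I_\vartheta(f)=\int_0^\vartheta(|f'|^2-W|f|^2)\,d\theta$.

**Lemma 4.** *Suppose $(f_2'+\rho f_2)(\vartheta)>0$, and put $D_\vartheta(\rho)=\dfrac{f_1'+\rho f_1}{f_2'+\rho f_2}(\vartheta)$. Then*
$$I_\vartheta(f)+\rho|f(\vartheta)|^2\ge D_\vartheta(\rho)|f(0)|^2,$$
*with equality for multiples of the positive function $f_*=f_1-D_\vartheta(\rho)f_2$.*

*Proof.* The Wronskian of $f_1,f_2$ is $1$. So $f_*(\vartheta)=1/(f_2'+\rho f_2)(\vartheta)>0$ and $f_*/f_2$ is decreasing. Hence $f_*>0$ on $[0,\vartheta]$. Integration by parts shows that the two sides differ by $\int_0^\vartheta f_*^2\,|(f/f_*)'|^2$. ∎

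The table gives
$$D_a(-0.27)<-0.695,\qquad D_b(11)<0.689, \tag{5}$$
$$D_a(1/0.26)>0.87,\qquad D_b(-0.031)>-0.86. \tag{6}$$
The hypothesis of Lemma 4 holds in these four cases, and also for $(\vartheta,\rho)=(a,-0.7)$.

Next let $J$ be an interval of length $\delta$ with an endpoint $p$, and let $w=\int_JW<1/\delta$. Then
$$\int_J(|f'|^2-W|f|^2)\ge-\frac w{1-w\delta}|f(p)|^2. \tag{7}$$
To see this, use $|f|\le|f(p)|+\sqrt\delta\,\|f'\|_2$ and minimize over $\|f'\|_2$.

## 3. Every double cover of $X_0$ has a new small eigenvalue

Odd functions on a double cover are sections of a flat real line bundle with holonomy $\pm1$. The curves $\gamma_j$ generate $H_1(K)$ and bound the tori $T_j$. So every such bundle is trivial on $K$. We build a test section separately on $K$ and on the tori.

**Lemma 5.** *There is a compactly supported $u\in H^1(K)$ with $u=1$ on $\partial K$ and $Q_K(u)<-0.695\cdot6L$.*

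*Proof.* We use the same function, even in $t$, on each $\Omega_j$. It therefore suffices to work on $0\le t\le L$.

Put $u=\sqrt y$ on $A$ and $u=\sqrt{\tan a}$ on $B$. Cut $u$ off in the cusp by a factor that is linear in $\log y$ between $y=Y$ and $y=Y^2$. By (4), for large $Y$,
$$Q_{A\cup B}(u)=\frac H{\log Y}-\frac H2-\frac{\tan a}4\Big(\frac\pi6-t_1\tan a\Big)<-0.7085 .$$

Let $g(t)=u(t,a)$, let $\bar g$ be its mean on $[0,L]$, and let $V=\int_0^L(g-\bar g)^2$. On $[0,t_0]$, (3) gives $g'=-xg/2$ and $x'\ge0$. Consequently
$$\int_0^Lg^2=\frac\pi2+t_1\tan a\le2.0511,\qquad\int_0^Lg'^2=\frac{\pi H^2}{16},$$
and $g''\le\frac14H^2g(0)<0.76$ on $[0,t_0]$.

The values of $g$ at $0,\,0.15,\dots,0.9$, rounded down, are
$$1.5395,\quad1.5116,\quad1.4356,\quad1.3296,\quad1.2119,\quad1.0954,\quad0.9869 .$$
The trapezoidal rule with its error term gives
$$\int_0^{t_0}g\ge1.17709-\frac{0.9\cdot0.15^2\cdot0.76}{12}\ge1.1758 .$$
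Adding $t_1\sqrt{\tan a}\ge0.4865$ gives $L\bar g\ge1.6623$. Hence $V=\int g^2-L\bar g^2\le0.0675$.

On $0\le\theta\le a$ put
$$u=f(\theta)+(g(t)-\bar g)(\theta/a)^{3/2},$$
where $f$ is the extremal of Lemma 4 for $(a,-0.27)$ with $f(a)=\bar g$. The two summands are $Q$-orthogonal. The second has Dirichlet energy
$$\frac9{8a}V+\frac a4\cdot\frac{\pi H^2}{16}\le1.4567\,V+0.0739 .$$
Since $L\bar g^2\le2.0511-V$, we have
$$1.4567\,V+0.0739-0.7085+0.27L\bar g^2\le1.1867\,V-0.0808<0 .$$
It follows that
$$Q_K(u)<6L\big(I_a(f)-0.27f(a)^2\big)=6L\,D_a(-0.27)f(0)^2 .$$
Divide $u$ by $f(0)$ and use (5). ∎

**Lemma 6.** *Every flat line bundle with holonomy $\pm1$ on $T=T_j$ has an $H^1$ section $u$ with $u=1$ on $\partial T$ and $Q_T(u)<0.689\cdot2L$.*

*Proof.* If the bundle is trivial, take $u=1$. Assume it is not.

*Conformal model.* Put $\sigma=-\theta$ and $\zeta=e^{\omega(\sigma+it)}$. Cut $T$ along the glued sides and fill its hole with the disc $|\zeta|<1$. This gives the plane domain $\mathcal D=\{|\zeta|<e^{\omega k(t)}\}$.

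Let $\tau=e^{i\pi/3}$, and let $\mathcal H$ be the open Voronoi hexagon of $\mathbb Z+\mathbb Z\tau$ at $0$. Let $\Phi:\mathcal D\to\mathcal H$ be the Riemann map with $\Phi(0)=0$ and $\Phi'(0)>0$. It commutes with the dihedral symmetries, so it respects the side pairings.

For $0\le t\le L/6$, the slope angle of $k$ satisfies
$$\sin\phi=\frac{\sinh t}{2\sinh(L/6)}\le\frac{3t}L\le\sin\omega t .$$
So $k'\le\tan\omega t$, and $e^{\omega k(t)}\cos\omega t$ is nonincreasing on this interval. Hence $\mathcal D\supset\sqrt3\,e^{\omega b_1}\mathcal H$. The Schwarz lemma gives
$$\Phi'(0)\le e^{-\omega b_1}/\sqrt3 .$$

*A twisted Green function.* Rotations permute the three nontrivial bundles. We may therefore assume that the holonomy is $+1$ along $1$ and $-1$ along $\tau$.

Let $P$ be the function of period $\sqrt3$ with $P(r)=\sqrt3/4-|r|$ for $|r|\le\sqrt3/2$. Define
$$\Gamma(z)=\pi|\operatorname{Im}z|-\log|2\sin\pi z|,\qquad G(z)=\pi P(\operatorname{Im}z)+\sum_{n\in\mathbb Z}(-1)^n\Gamma(z-n\tau).$$
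The series converges exponentially, and its kinks along horizontal lines cancel those of $\pi P$. So $G$ is harmonic off the lattice, with $G(z+1)=G(z)$ and $G(z+\tau)=-G(z)$.

For $n\ge1$, the number $\Gamma(\pm n\tau)=-\log\big(1-(-e^{-\pi\sqrt3})^n\big)$ has sign $(-1)^n$. Thus $G(z)=-\log|z|+R+o(1)$ at $0$, with $R\ge\pi\sqrt3/4-\log2\pi$.

The section $v=\omega^{-1}G\circ\Phi$ therefore satisfies $v=b+\mu-\sigma+o(1)$ as $\sigma\to-\infty$, where
$$\mu\ge b_1-b+\frac1\omega\Big(\frac{\pi\sqrt3}4-\log2\pi+\log\sqrt3\Big)>0.0937 .$$
On $\sigma\le b$ write $v=b+\mu-\sigma+v^\perp$. Here $v^\perp$ is harmonic, has mean zero in $t$, and decays exponentially as $\sigma\to-\infty$.

By Green's formula, the Dirichlet energy of $v$ on $\{\sigma>-M\}$ is $2L(b+\mu+M)+o(1)$. Subtracting the energy of the linear part on $-M<\sigma<b$ gives
$$\int_{\sigma>b}|\nabla v|^2+\int_{\sigma<b}|\nabla v^\perp|^2=2L\mu .$$

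*The test section.* Put $u=v$ on $\sigma\ge b$ and $u=f(\sigma)+u^\perp$ on $0\le\sigma\le b$. Here $f$ is the extremal of Lemma 4 for $(b,11)$ with $f(b)=\mu$. The function $u^\perp$ is harmonic, equals $v^\perp$ at $\sigma=b$, and vanishes at $\sigma=0$.

Replacing $v^\perp$ by $u^\perp$ multiplies the energy of the $n$-th Fourier mode by $\coth(|n|\omega b)<1.013$. Since $1.013\mu<11\mu^2$,
$$Q_T(u)\le2L\big(I_b(f)+11f(b)^2\big)=2L\,D_b(11)f(0)^2 .$$
Divide $u$ by $f(0)$ and use (5). ∎

Gluing the sections of Lemmas 5 and 6 gives a compactly supported section with
$$Q_{X_0}(u)<6L(0.689-0.695)<0 .$$
So every double cover has new spectrum below $1/4$. The spectrum in that range consists of eigenvalues, and $0$ is not new when the cover is connected.

## 4. The surface $X_0$ has no eigenvalue in $(0,1/4)$

We show that $Q_{X_0}(u)\ge0$ for every complex $u\in C_c^\infty(X_0)$ with $\sum_j\int_{\gamma_j}u=0$. This is a single linear condition, so by the min-max principle the only spectrum below $1/4$ is the simple eigenvalue $0$. The essential spectrum is $[1/4,\infty)$, and Theorem 1 follows.

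Decompose $u$ under the isometry $\Omega_j\mapsto\Omega_{j+1}$. The three components are $Q$-orthogonal. It therefore suffices to prove $Q_\Omega(u)\ge0$ in two cases:

- **Case I:** $\int u(t,0)\,dt=0$.
- **Case II:** $u(t,h(t))=e^{\pm2\pi i/3}\,u(-t,h(t))$ for $0<t\le L$.

### 4.1. The region $\theta\le a$

On $-b\le\theta\le a$ write $u=\sum_nu_n(\theta)e^{in\omega t}$.

Apply (7) to the vertical segments $[-k(t),-b]$. This gives
$$Q_{\{\theta\le-b\}}(u)\ge-\int q(t)\,|u(t,-b)|^2\,dt,\qquad q=\tfrac{1.007}4(\tan k-\tan b).$$
We have $0\le q\le0.1$. By (2), the mean of $\tan k$ is $\omega$, so $q$ has mean $\bar q<0.0305$. The function $q-\bar q$ has root mean square at most $0.05$, and its frequencies are multiples of $6$. Hence, at $\theta=-b$,
$$\begin{aligned}\frac1{2L}\int q|u|^2&\le0.0305|u_0|^2+0.1\,|u_0|\Big(\sum_{|n|\ge6}|u_n|^2\Big)^{1/2}+0.1\sum_{n\ne0}|u_n|^2\\&\le0.031|u_0|^2+\sum_{n\ne0}|n|\,|u_n|^2 .\end{aligned}$$
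The last step uses $0.1\,\xi\eta\le0.0005\,\xi^2+5\eta^2$.

On an interval of length $\delta$ with endpoint $p$, one has $\int(|f'|^2+\kappa^2|f|^2)\ge\kappa\tanh(\kappa\delta)\,|f(p)|^2$. We apply this twice to each mode $n\neq0$.

- On $[-b,-a]$ we have $n^2\omega^2-W\ge(1.9n)^2$ and $1.9\tanh(1.9(b-a))>1$. This absorbs the loss $|n||u_n(-b)|^2$.
- On $[-a,a]$ we have $n^2\omega^2-W\ge(2.14n)^2$ and $2.14\tanh(4.28a)>2.13$. This contributes $2.13|n||u_n(a)|^2$.

For the mode $n=0$ on $[-b,0]$, use Lemma 4 and (6). Altogether,
$$\frac{Q_{\{\theta\le a\}}(u)}{2L}\ge-0.86|u_0(0)|^2+I_a(u_0)+2.13\sum_n|n|\,|u_n(a)|^2. \tag{8}$$

### 4.2. Case I

Along the arc (3) we have $dx/y\le H\,dt$. So (4) gives $Q_A(u)\ge-\frac H2\int_0^{t_0}|u(t,a)|^2dt$, where $H/2<0.7$. On the vertical segments of $B$, (7) applies with $w\le\frac14(\tan h(L)-\tan a)<0.08$ and $\delta<1$. The same bounds hold for the mirror images of $A$ and $B$. Therefore
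$$\frac{Q_{\{\theta\ge a\}}(u)}{2L}\ge-0.7\sum_n|u_n(a)|^2 .$$
Add this to (8) and use $u_0(0)=0$. By Lemma 4,
$$Q_\Omega(u)\ge2L\big(I_a(u_0)-0.7|u_0(a)|^2\big)\ge0 .$$

### 4.3. Case II

*Removing the potential above $\theta=a$.* For $\theta>a$, a horizontal slice of $\Omega$ consists of a segment $|t|\le r(\theta)$ and possibly a shorter segment centred at $t=L$. The values of $u$ at the two ends of each segment differ by a factor $e^{\pm2\pi i/3}$. So on each segment $\int|u_t|^2\ge(\pi/3r)^2\int|u|^2$.

The function $r$ is the inverse of the convex decreasing function $h|_{[0,t_0]}$, so it is convex. The cosine is concave, and both vanish at $\pi/2$. Hence $r\sec\theta$ is nonincreasing, and
$$W\cdot(3r/\pi)^2\le\Big(\frac{3t_0H}{2\pi}\Big)^2<0.36 .$$
This gives
$$Q_{\{\theta\ge a\}}(u)\ge\int_{\theta\ge a}\big(|u_\theta|^2+0.64|u_t|^2\big)\,dt\,d\theta .$$

Split $u=u^e+u^o$ into its even and odd parts in $t$, and write $u^o(t,a)=\sum_{n\ge1}\beta_n\sin n\omega t$. Then $|\beta_n|^2\le2|u_n(a)|^2+2|u_{-n}(a)|^2$. Combining with (8), we get
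$$Q_\Omega(u)\ge2L\big(-0.86|u_0(0)|^2+I_a(u_0)\big)+2\mathcal E, \tag{9}$$
where
$$\mathcal E=\int_{A\cup B}\big(|u^e_\theta|^2+|u^o_\theta|^2+0.64|u^o_t|^2\big)\,dt\,d\theta+\frac{2.13L}2\sum_{n\ge1}n|\beta_n|^2 .$$

*A test flow.* We bound $|u_0(a)|$ in terms of $\mathcal E$ by Thomson's principle. On the top boundary, for $0<t\le L$, the condition of Case II reads $u^o=\pm i\sqrt3\,u^e$. Integrating vertically gives
$$L|u_0(a)|\le\int_{A\cup B}|u^e_\theta|+\frac1{\sqrt3}\Big|\int_0^Lu^o(t,h(t))\,dt\Big|. \tag{10}$$

The triangle $\Delta=\{t\ge0,\ \theta\ge a,\ t+\theta\le a+L/3\}$ lies in $A$. Indeed, $t+h(t)$ is least where $h'=-1$. By (2), at that point $t>0.226$ and $h>1.039$, whereas $a+L/3<1.237$.

Define a vector field $Z$, in $(t,\theta)$ components, by $Z=(\frac34,\frac14)$ on $\Delta$ and $Z=(0,1)$ on the rest of $A\cup B$. Its normal component is continuous across the hypotenuse, so it is divergence free. Since $u^o=0$ at $t=0$ and $t=L$, the divergence theorem gives
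$$\int_0^Lu^o(t,h(t))\,dt=\int_{A\cup B}Z\cdot(u^o_t,u^o_\theta)+\sum_{n\ge1}\frac{c_n\beta_n}{n\omega}, \tag{11}$$
where $c_n=1-(-1)^n-\frac34\big(1-\cos\frac{n\pi}3\big)$. We need three estimates.

1. Since $\frac1{16}+\frac9{16\cdot0.64}<1$, we have $|Z\cdot(u^o_t,u^o_\theta)|^2\le|u^o_\theta|^2+0.64|u^o_t|^2$.

2. The sequence $8c_n$ repeats $13,-9,4,-9,13,0$. Summing six terms and using $\sum_{n\ge7}n^{-3}<1/72$ gives $\sum c_n^2/n^3<2.886$.

3. Differentiation in $t_0$ proves the identity $\int_0^{t_0}\arccos\frac{\cosh s}{\cosh t_0}\,ds=\frac\pi2\log\cosh t_0$. Hence the Euclidean area of $A\cup B$ is at most
$$t_0\Big(\frac\pi2-a\Big)-\frac\pi2\log\cosh t_0+\cos^2a\,\Big(\frac\pi6-t_1\tan a\Big)<0.1757 .$$

Substitute (11) into (10) and apply the Cauchy–Schwarz inequality:
$$L|u_0(a)|^2\le\Big(\frac{4\cdot0.1757}{3L}+\frac{2\cdot2.886}{3\cdot2.13\,\pi^2}\Big)\mathcal E\le(0.1682+0.0916)\,\mathcal E\le0.26\,\mathcal E .$$
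Now (9), Lemma 4 and (6) give
$$Q_\Omega(u)\ge2L\big(D_a(1/0.26)-0.86\big)|u_0(0)|^2\ge0 .$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

In this section $c$ and $C$ denote positive universal constants that may change from line to line. We first choose the holonomy around short curves by a matching argument. We then complete it to a cocycle that is as far as possible from the coboundaries.

### Step 1. A cell structure

Call a simple closed geodesic *short* if its length is less than $1/2$. The *thin parts* are the collars of short geodesics and the cusp neighbourhoods, bounded by equidistant curves or horocycles of length $1$. By the collar theorem [Bu, Chapter 4], their $(\log2)$-neighbourhoods are disjoint annuli. Outside the thin parts the injectivity radius is at least $c$.

Fix a large universal integer $N$. Mark $N$ equally spaced points on each boundary curve of a thin part, placed opposite each other on the two sides of a collar. Extend these points to a maximal $0.9/N$-separated subset of the closed thick part.

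Consecutive marked points are Delaunay neighbours, because their diametral disc contains no other point of the set. They form geodesic $N$-gons inscribed in the thin parts. Take the Delaunay triangulation of the region outside these polygons. Its triangles have sides at least $0.9/N$ and circumradius at most $2/N$.

Define $\mathcal S$ and $\delta$ as follows.

- For (a), $\mathcal S$ is the set of short geodesics that are nonzero in $H_1(X;\mathbb F_2)$, and $\delta=\min\{s(X),1\}$.
- For (b), $\mathcal S$ is the set of all short geodesics, and $\delta=1$.

Delete the polygonal cusp regions and the polygonal collars of $\mathcal S$. Across each remaining collar add one geodesic *long edge*, which turns the collar into a face with $2N+2$ sides.

Call the resulting components *pieces*, and their boundary components *circles*. Every piece has negative Euler characteristic. Its vertices have degree at most $C$. Its faces are geodesic polygons with at most $C$ sides and area at least $c$.

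In each piece, take a closed walk that traverses every edge of a spanning tree twice. Order the circles by first visit and group them into consecutive *triples*. In case (a) with $n=1$, leave out the cusp circle. At most three circles in each piece remain ungrouped.

To each triple associate the connected subgraph formed by its three circles and the part of the walk joining them. Every edge lies in at most three of these subgraphs.

### Step 2. Holonomy on the circles

**Lemma 7.** *The cusps and the geodesics of $\mathcal S$ can be labelled odd or even so that every piece has an even number of odd circles, every triple contains an odd circle, and every piece of genus zero has an odd circle.*

*Proof in case (a).* Form the dual multigraph. It has a vertex for each piece, an edge for each geodesic of $\mathcal S$, and an edge to a common extra vertex for each cusp. The circles of a piece are the half-edges at its vertex.

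Bridges correspond to null-homologous curves, so the only possible bridge is the cusp edge when $n=1$. In that case delete this edge and the extra vertex. Every genus-zero piece contains a triple, except possibly one pair of pants containing the lone cusp. If that piece occurs, distinguish one of its remaining edges $e$. We need a subgraph with even degrees that meets every triple and contains $e$.

We use a standard splitting operation (cf. [Fl]). Let $h_1,h_2,h_3$ be half-edges at a vertex $v$ of degree at least four. A cycle through $h_1$ omits one of the other two, say $h_2$. Move $h_1,h_2$ to a new vertex, joined to $v$ by a new edge. The cycle now passes through the new edge, so the graph is still bridgeless.

Apply this in turn to each triple whose vertex has degree at least four. Then continue with arbitrary half-edges until all degrees are at most three. Every triple now has two members at a common trivalent vertex.

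If the graph is a cycle or a point, take all of it. Otherwise suppress the vertices of degree two. By the Petersen–Schönberger theorem [Sc], every edge of a bridgeless cubic multigraph lies in a perfect matching. Take a perfect matching, containing an edge adjacent to $e$ if $e$ is defined. Its complement contains $e$ and uses two half-edges at every trivalent vertex. Contracting the new edges gives the required subgraph.

*Proof in case (b).* Extend $\mathcal S$ to a pants decomposition in which two circles of each triple bound a common pair of pants. This is done by joining two circles of each triple by an arc, with the arcs disjoint. It suffices to choose the odd curves so that every pair of pants has exactly two odd boundary components.

Consider the trivalent dual graph, with the cusps as leaves. For $(g,n)=(2,0)$, take two edges of the theta graph or both loops of the dumbbell graph.

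If $g\le1$, the graph has at most one cycle. Start with that cycle, or with a path between two leaves if there is none. While some trivalent vertex is uncovered, choose one adjacent to a covered vertex. Its other two edges lead into disjoint uncovered trees. Follow them to leaves and add the resulting path. ∎

### Step 3. A maximally frustrated cocycle

Fix a piece, with vertex set $\mathcal V$. For $S\subset\mathcal V$, let $E(S)$ be the set of edges with both ends in $S$, and $\partial S$ the set of edges with exactly one end in $S$. The *frustration* of an $\mathbb F_2$-valued $1$-cochain $z$ on $S$ is
$$\operatorname{fr}_z(S)=\min_{\psi:S\to\mathbb F_2}\#\{e\in E(S):z(e)\ne d\psi(e)\}.$$
The number of odd circles is even, so there are cocycles whose sum around each circle equals its label. Among them choose $z$ **maximizing** $\operatorname{fr}_z(\mathcal V)$. The piece has an odd circle or positive genus, so this maximum is at least $1$.

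**Lemma 8.** *For every $S\subset\mathcal V$, we have $\operatorname{fr}_z(S)+|\partial S|\ge c|S|$.*

*Proof.* Let $S\ne\emptyset$ and put $m=\operatorname{fr}_z(S)+|\partial S|$. Then $m\ge1$.

First we count the circles that meet $S$. Suppose the subgraph of a triple meets $S$. Either it contains an edge of $\partial S$, or all its vertices lie in $S$. In the second case its odd circle contains an edge where $z\ne d\psi$, for a fixed optimal $\psi$. So at most $3m$ triples meet $S$, and at most $9m+3\le12m$ circles meet $S$.

Let $\mathcal F$ be the set of faces with a vertex in $S$. At most $2m$ of them also have a vertex outside $S$. Hence these faces have at most $2|E(S)|+Cm$ sides in total. Their total angle is at least $2\pi(|S|-Cm)$, and their total area is at least $c|S|$.

A geodesic $p$-gon has area $(p-2)\pi$ minus its angle sum. Summing over $\mathcal F$ gives
$$|E(S)|-|\mathcal F|\ge(1+c)|S|-Cm .$$
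Let $\mathcal Z$ be the space of cocycles supported in $E(S)$ whose sum around every circle is zero. It is defined by at most $|\mathcal F|+12m$ linear equations. Therefore
$$\dim\mathcal Z\ge(1+c)|S|-Cm. \tag{12}$$

For $w\in\mathcal Z$, the maximality of $z$ gives
$$\operatorname{fr}_{z+w}(S)+\operatorname{fr}_z(\mathcal V\setminus S)\le\operatorname{fr}_{z+w}(\mathcal V)\le\operatorname{fr}_z(\mathcal V)\le m+\operatorname{fr}_z(\mathcal V\setminus S).$$
So the restriction of every $z+w$ to $E(S)$ lies within Hamming distance $m$ of one of at most $2^{|S|}$ coboundaries.

We may assume $m\le|S|$. Counting with (12) and $|E(S)|\le C|S|$, we obtain
$$2^{c|S|-Cm}\le\sum_{j\le m}\binom{|E(S)|}j\le\Big(\frac{C|S|}m\Big)^m .$$
Taking logarithms shows that $m/|S|$ is bounded below by a universal positive constant. ∎

We now use the Cheeger argument for signed graphs [Tr, LLPP]. For $f:\mathcal V\to\mathbb R$ and an edge $e=pq$, put $d_zf(e)=f(p)-(-1)^{z(e)}f(q)$. Apply Lemma 8 to the sets $\{f^2>r\}$, bound the frustration using the sign of $f$ as $\psi$, and integrate in $r$. This gives
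$$c\sum_pf(p)^2\le\sum_{e=pq}|d_zf(e)|\,\big(|f(p)|+|f(q)|\big).$$
Since the degrees are bounded, the Cauchy–Schwarz inequality yields
$$\sum_pf(p)^2\le C\sum_e|d_zf(e)|^2. \tag{13}$$

### Step 4. Back to the surface

The labels agree on the two sides of each deleted collar. So the chosen cocycles extend to a flat line bundle on $X$ with holonomy $\pm1$.

Let $u$ be a smooth compactly supported section, with energy $\mathcal E=\int_X|\nabla u|^2$. Let $f(p)$ be the mean of $u$ on the ball of radius $10/N$ about the vertex $p$, in flat trivializations whose transition signs are $(-1)^z$. These balls have bounded overlap. The Poincaré inequality on them gives
$$\int_{\rm thick}u^2\le C\sum_pf(p)^2+C\mathcal E,\qquad\sum_{e\text{ not long}}|d_zf(e)|^2\le C\mathcal E .$$

A long edge crosses a null-homologous collar whose core has length $\ell\ge\delta$. The bundle is trivial on this collar, which is conformal to $(\mathbb R/\ell\mathbb Z)\times J$ with $2\pi/3\le|J|<\pi$. The means of $u$ on its two boundary curves therefore differ by at most $(\frac\pi\ell\int_{\rm collar}|\nabla u|^2)^{1/2}$. Comparing these means with $f$ by the local trace and Poincaré inequalities gives
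$$\sum_{e\text{ long}}|d_zf(e)|^2\le C\mathcal E/\delta .$$

Finally, the $(\log2)$-neighbourhood of a thin part lies in a cyclic quotient of the hyperbolic plane. Its Dirichlet spectrum is therefore contained in $[1/4,\infty)$. Applying this to $|u|$ times a cutoff function gives
$$\int_{\rm thin}u^2\le C\mathcal E+C\int_{\rm thick}u^2 .$$

Together with (13), these estimates give $\int_Xu^2\le C\mathcal E/\delta$. Thus $\Lambda(X)\ge c\delta$. This proves (b) and the first inequality of (a).

If $s(X)<1/2$, a geodesic of that length separates $X$. Take a function that passes linearly from $-1$ to $1$ across its collar, in the conformal coordinate, and is constant on each side. Its energy is at most $2s(X)$ and its variance is at least $c$. Hence $\lambda_1(X)\le Cs(X)$, and the second inequality of (a) follows. If $s(X)\ge1/2$, it is immediate. ∎

## 6. Proof of Proposition 3

Take a pair of pants $P$ with three boundary geodesics of length $\ell$, and identify antipodal points on each boundary component. The result is a closed non-orientable hyperbolic surface $X$ with $\chi(X)=-1$.

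Ballmann, Matthiesen and Mondal [BMM] proved that $\lambda_{-\chi(X)}(X)>\lambda_0(\widetilde X)$ for every closed Riemannian surface with $\chi(X)<0$, orientable or not. Hence $\lambda_1(X)>1/4$.

Each boundary curve of $P$ is a square in $\pi_1(X)$, so every double cover is trivial over the interior of $P$. As in [HP], take a section that vanishes on $\partial P$, equals $1$ outside the three half-collars, and is linear in the conformal coordinate on them. Its Rayleigh quotient is $O(\ell)$. Thus $\Lambda(X)\to0$ as $\ell\to0$. ∎
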